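\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Kolmogorov-Sinai entropy and fractal dimension as the first two terms of permutation entropy}
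\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the ordinal patterns of length $n$ of a typical scalar observable have entropy $nh+\max(1,D)\log n+o(\log n)$, where $h$ is the Kolmogorov-Sinai entropy and $D$ is the dimension of the invariant measure. This holds for all Gibbs measures on mixing hyperbolic basic sets, in any dimension. It gives the exact speed at which permutation entropy converges, and it shows that permutation entropies determine the dimension whenever $D\geq1$. For an arbitrary ergodic hyperbolic measure of positive entropy, the same logarithmic term is the information which the pattern adds to the symbolic itinerary. We also obtain the corresponding refinement of the theorems of Bandt, Keller and Pompe and of Gutjahr and Keller on interval maps.
\end{abstract}

\section{Introduction}

Bandt and Pompe \cite{BP} proposed to describe a time series by the way in which $n$ consecutive values are ordered. Let $H_n$ be the Shannon entropy of these \textit{ordinal patterns}. Most theoretical work on $H_n$ asks whether $H_n/n$ tends to the \textit{Kolmogorov-Sinai entropy} $h$ of the underlying system. Bandt, G.~Keller and Pompe \cite{BKP} proved this for piecewise monotone interval maps, and Gutjahr and K.~Keller \cite{GK} admitted countably many monotone pieces. In higher dimensions, $h$ is known to be a lower bound for suitable observables \cite{KS}, and the question of equality is posed in \cite{KMS}. Maga and Szepessy \cite{MS} have recently shown that equality, and even convergence, can fail for general interval maps.

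The limit alone says little about the numbers $H_n$ that are actually computed, because the convergence is slow \cite{UK}. Politi \cite{Politi} found numerically that $H_n$ carries a logarithmic correction. He explained it by the shrinking of the sets on which the pattern is constant, and he compensated for it by the logarithm of their measured width, multiplied by the dimension $D$ of the attractor (see also \cite{WP}). The idea that the correction involves the dimension is his. We know of no proof of it, and of no formula for the size of the correction.

Here we prove that
\[ H_n=nh+\max(1,D)\log n+o(\log n) \]
for uniformly hyperbolic systems observed through a single typical function. So the two basic invariants of a chaotic attractor are the first two coefficients of one sequence, whose definition involves no metric, partition or length scale. The part of the argument that produces the coefficient $\max(1,D)$ needs neither uniform hyperbolicity nor mixing.

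\subsection{Basic definitions}

Let $T$ preserve a Borel probability measure $\mu$ on $\Omega$, and let $h$ be its Kolmogorov-Sinai entropy. We abbreviate $x_j:=T^j(x)$. For a countable partition $\P$, let $\P(x)$ be the element containing $x$, and put
\[ \P_a^b:=\bigvee_{j=a}^bT^{-j}\P,\qquad \P^{(n)}:=\P_0^{n-1}. \]
We call $\P^{(n)}(x)$ the \textit{itinerary} of $x$. If $a$ or $b$ is infinite, $\P_a^b$ stands both for a measurable partition and for its $\sigma$-algebra. The conditional information of a countable partition $\A$ is $I(\A|\F)(x):=-\log\mu(\A(x)|\F)(x)$, and its integral is $H(\A|\F)$.

\begin{defi}[Ordinal partition]
Let $f:\Omega\to\R$ be measurable. Two points $x,y$ have the same \textit{ordinal pattern} of length $n$ for the \textit{observable} $f$ if
\[ \operatorname{sign}(f(x_i)-f(x_j))=\operatorname{sign}(f(y_i)-f(y_j))\quad\text{for all }0\leq i,j<n. \]
The partition into patterns is denoted by $\O_n$, so that $H_n=H(\O_n)$. In all our results, ties will have measure zero.
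\end{defi}

Except where interval maps are named, $\Omega$ is a compact smooth manifold without boundary, of dimension $p$, and $T$ is a $C^2$ diffeomorphism. We embed $\Omega$ into some $\R^q$ as a set of diameter at most $1$ and use the Euclidean distance, with closed balls $B(x,r)$.

\begin{defi}[Hyperbolic measures and Gibbs measures]
An ergodic measure $\mu$ is \textit{hyperbolic} if none of its Lyapunov exponents is zero. Its \textit{dimension} is
\[ D:=\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}. \]
This limit exists and is constant almost everywhere \cite{BPS}. We call $\mu$ a \textit{Gibbs measure} if it is the equilibrium state of a H\"older function on an infinite, compact, locally maximal and topologically mixing hyperbolic set $\Lambda$.
\end{defi}

Gibbs measures are ergodic and hyperbolic and have positive entropy. Examples are the measure of maximal entropy of a horseshoe, the physical (SRB) measure of a mixing hyperbolic attractor, and an invariant volume of an Anosov diffeomorphism of a connected manifold.

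\begin{defi}[Typical observable]
A property holds for a \textit{typical observable} if, for every $f_0\in C^1(\Omega)$, it holds for $f=f_0+a$ for Lebesgue almost every polynomial $a$ on $\R^q$ of degree at most $4p+1$.
\end{defi}

This is the notion of prevalence used in embedding theory \cite{SYC}. Our last definition describes partitions that behave like Markov partitions. A measurable function $K\geq1$ is \textit{tempered} if $\log K(x_j)=o(|j|)$ almost surely as $j\to\pm\infty$.

\begin{defi}[Hyperbolic partition]
A countable partition $\P$ with $H(\P)<\infty$ is \textit{hyperbolic} if there are $\theta\in(0,1)$ and a tempered function $K$ such that
\begin{equation}\label{eq:hyp}
|x_j-y_j|\leq K(x)\,\theta^{j}|x-y|+K(x_n)\,\theta^{n-j}|x_n-y_n|
\end{equation}
for all $0\leq j\leq n$ and all $x,y$ in an invariant set of full measure with $y\in\P_0^n(x)$.
\end{defi}

\subsection{The main result}

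Our point of departure is the following first-order statement.

\begin{thm}[\cite{BKP,GK}]\label{thm:old}
Let $T$ be an aperiodic measure-preserving map of a compact interval. Let $\M$ be a finite or countable partition into intervals on which $T$ is monotone, with $H(\M)<\infty$. Then $H(\O_n)=nh+o(n)$ for $f=\mathrm{id}$.
\end{thm}

For hyperbolic systems of any dimension we determine the next term as well.

\begin{thm}[Main result]\label{thm:main}
Let $\mu$ be a Gibbs measure of a $C^2$ diffeomorphism, with entropy $h$ and dimension $D$. Then, for a typical observable,
\[ H(\O_n)=nh+\max(1,D)\log n+o(\log n). \]
In particular,
\[ \max(1,D)=\lim_{n\to\infty}\frac{2H(\O_n)-H(\O_{2n})}{\log n}. \]
\end{thm}

The proof compares patterns with itineraries by means of
\begin{equation}\label{eq:split}
H(\O_n)=H(\P^{(n)})+H(\O_n|\P^{(n)})-H(\P^{(n)}|\O_n).
\end{equation}
The logarithm comes from the middle term, and the law behind it holds in much greater generality.

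\begin{thm}\label{thm:general}
Let $\mu$ be any ergodic hyperbolic measure of a $C^2$ diffeomorphism with $h>0$. Then hyperbolic partitions exist. For a typical observable and every hyperbolic partition $\P$,
\[ \frac{I(\O_n|\P^{(n)})}{\log n}\longrightarrow\max(1,D)\quad\text{in probability}. \]
\end{thm}

On an interval one expects the coefficient $1$. This is true without smoothness, continuity or any Gibbs property.

\begin{thm}\label{thm:interval}
In the situation of Theorem~\ref{thm:old}, let $\mu$ be ergodic with $h>0$. Then $H(\O_n|\M^{(n)})=\log n+o(\log n)$. If $\M$ is finite, then
\[ H(\O_n)=H(\M^{(n)})+\log n+o(\log n). \]
\end{thm}

The last formula does not extend to infinitely many branches, as the motivating example of \cite{GK} shows.

\begin{ex}[Gauss map]\label{ex:gauss}
Let $T(x)=1/x \bmod 1$, with the invariant density $1/((1+x)\log2)$. In Section~\ref{sec:discussion} we find constants $0<c<C$ with
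\[ nh-C\sqrt n\leq H(\O_n)\leq nh-c\sqrt n\quad\text{for all large }n. \]
Thus $H(\O_n)/n$ approaches $h$ from below, whereas in the finite case of Theorem~\ref{thm:interval} it approaches $h$ from above.
\end{ex}

\section{Proofs}

\paragraph*{Outline of the argument}
Put $d:=\min(1,D)$. By \eqref{eq:hyp}, an itinerary fixes the middle of an orbit segment very precisely and leaves only its two ends open. The pattern places the values at the ends among roughly $n$ known values, which are about $n^{-1/d}$ apart. In Subsection~\ref{sec:partitions} we show that locating both ends to precision $\rho$ takes information $D\log(1/\rho)$. This leads to the coefficient $D/d=\max(1,D)$. Subsection~\ref{sec:separation} shows that the observed values are not closer together than expected, and Subsection~\ref{sec:general} deduces Theorem~\ref{thm:general}. In Subsection~\ref{sec:gibbs} we recover the itinerary from the pattern at a cost of $o(\log n)$, which gives Theorem~\ref{thm:main}. Interval maps are treated last.

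The letter $C$ denotes constants that do not depend on $n$ and may change from line to line. A statement holds \textit{with high probability} if it holds on sets whose measure tends to $1$. We fix a Lipschitz constant $L\geq2$ for $T$ and $T^{-1}$.

\subsection{Estimating information}

We will often use the following elementary facts.

\begin{lem}\label{lem:basic}
Let $\A$ be a countable partition of finite entropy.
\begin{enumerate}[label=(\roman*)]
\item If $\F\subseteq\Gc$ are $\sigma$-algebras, then
\[ \|I(\A|\F)-I(\A|\Gc)\|_1\leq H(\A|\F)-H(\A|\Gc)+2. \]
\item Suppose that, inside each element of a measurable partition $\B$, the set $G$ meets at most $k$ elements of $\A$. Then
\[ \mu(G\cap\{I(\A|\B)>\log k+t\})\leq e^{-t}. \]
If each element of $\B$ meets at most $k'$ elements of $\A$ altogether, then also $H(\A|\B)\leq\log(2k)+\mu(G^c)\log k'$.
\item Let $S$ preserve $\mu$. The points of a set $A$ which do not return to $A$ under any of $S,\ldots,S^u$ have measure at most $1/u$.
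\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $\psi=I(\A|\Gc)-I(\A|\F)$ satisfies
\[ \int e^\psi\,d\mu=\sum_{A\in\A}\int_A\frac{\mu(A|\F)}{\mu(A|\Gc)}\,d\mu\leq1. \]
Hence $\int\psi^+d\mu\leq1$, and $|\psi|=2\psi^+-\psi$.

(ii) In each element of $\B$, the exceptional set is covered by $k$ sets of conditional measure less than $e^{-t}/k$. For the entropy bound, first reveal whether the point lies in $G$.

(iii) If $A'$ is the set in question, then $A',S^{-1}A',\ldots,S^{-u}A'$ are disjoint.
\end{proof}

We also note that a finite function $K\geq1$ is tempered whenever $K\circ T/K$ is bounded away from zero. Indeed, $(\log K(x_j)-\log K(x))/j$ then has an almost sure limit by Birkhoff's theorem, and it tends to zero in probability.

\subsection{Hyperbolic partitions}\label{sec:partitions}

Until the end of Subsection~\ref{sec:general}, $\mu$ is ergodic and hyperbolic with $h>0$. The next construction follows Ma\~n\'e \cite{Mane} and Ledrappier and Young \cite{LY}.

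\begin{lem}\label{lem:exist}
There is a hyperbolic partition. On a compact hyperbolic set $\Lambda$ there is a $\delta_0>0$ such that \eqref{eq:hyp} holds, with constant $K$, for all $x,y\in\Lambda$ with $|x_t-y_t|\leq\delta_0$ for $0\leq t\leq n$.
\end{lem}

\begin{proof}
Lyapunov charts \cite[Part I, Section 2]{LY} provide $\theta<1$ and a measurable function $\ell\geq1$ with $e^{-1}\leq\ell\circ T/\ell\leq e$ such that the following holds for almost every $x$. Each $y$ with $|x-y|\leq1/\ell(x)$ has coordinates $v=(v^u,v^s)$ in the chart at $x$, and $\|v\|:=\max(|v^u|,|v^s|)$ satisfies
\[ C^{-1}|x-y|\leq\|v\|\leq\ell(x)|x-y|. \]
If also $|x_1-y_1|\leq1/\ell(x_1)$, the coordinates $w$ of $y_1$ satisfy $|w^s|\leq\theta\|v\|$. If in addition $|v^u|\geq|v^s|$, then $|w^u|\geq\theta^{-1}\|v\|$.

Suppose that $|x_j-y_j|\leq1/\ell(x_j)$ for $\tau\leq j\leq n$, and let $v_j$ be the coordinates of $y_j$. If $|v_j^u|\geq|v_j^s|$, this inequality persists up to time $n$, and $\|v_j\|\leq\theta^{n-j}\|v_n\|$. Otherwise it fails at all times from $\tau$ to $j$, and $\|v_j\|\leq\theta^{j-\tau}\|v_\tau\|$. Therefore
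\begin{equation}\label{eq:cone}
|x_j-y_j|\leq C\ell(x_\tau)\theta^{j-\tau}|x_\tau-y_\tau|+C\ell(x_n)\theta^{n-j}|x_n-y_n|.
\end{equation}
On a hyperbolic set such charts exist at every point with constant $\ell$, which proves the second claim.

In general, choose $\ell_0$ such that $E=\{\ell\leq\ell_0\}$ has positive measure, and let $R$ be the return time to $E$. Put $\varphi=\ell_0^{-1}(eL)^{-R}$ on $E$ and $\varphi=1/2$ elsewhere. By Kac's formula, $\log\varphi$ is integrable. For such a function, Ma\~n\'e's lemma \cite{Mane} gives a countable partition $\P$ of finite entropy with $\operatorname{diam}\P(x)\leq\varphi(x)$ almost everywhere.

Let $\tau(x)\geq0$ be the first time at which $x$ visits $E$, and let $y\in\P_0^n(x)$. If $\tau\leq j\leq n$ and $t\leq j$ is the latest visit, then
\[ |x_j-y_j|\leq L^{j-t}\varphi(x_t)\leq\ell_0^{-1}e^{-(j-t)}\leq1/\ell(x_j). \]
So \eqref{eq:cone} applies. For $j\leq\tau$ we use $|x_j-y_j|\leq L^j|x-y|$. Together these give \eqref{eq:hyp} with $K=C\ell_0\,\ell\cdot(L/\theta)^\tau$. This function is tempered because $\tau\circ T\geq\tau-1$.
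\end{proof}

Fix a hyperbolic partition $\P$ and discard the exceptional null set. Condition \eqref{eq:hyp} is symmetric under time reversal. It implies
\begin{align}
|x-y|&\leq(K(x_{-m})+K(x_m))\,\theta^m&&\text{for }y\in\P_{-m}^m(x),\label{eq:diam}\\
|x_j-y_j|&\leq K(x)\,\theta^j&&\text{for }y\in\P_0^\infty(x),\ j\geq0.\label{eq:stable}
\end{align}
By \eqref{eq:diam}, $\P$ is a generator, so its entropy rate is $h$.

We need the following results from \cite{LY,BPS}. There is a measurable partition $\xi^s$ such that, for almost every $y$, the set $\xi^s(y)$ is a neighbourhood of $y$ in its stable manifold, and the conditional measure $\mu_y^s$ on it has pointwise dimension $D^s$ at $y$. The same holds for unstable manifolds with a constant $D^u$. Moreover $D=D^s+D^u$, and both summands are positive when $h>0$.

Let $\Z_\rho$ be the partition of $\Omega$ by a grid of cubes of side $\rho$. For $\beta>0$, the partition
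\[ \E_{n,\beta}:=\Z_\rho\vee T^{-n}\Z_\rho,\qquad\rho=n^{-\beta}, \]
locates the two ends of an orbit segment to precision $\rho$.

\begin{lem}\label{lem:ends}
$I(\E_{n,\beta}|\P_0^n)/\log n\to\beta D$ in $L^1$.
\end{lem}

\begin{proof}
Write $\Z=\Z_\rho$, $\P^+=\P_0^\infty$ and $\P^-=\P_{-\infty}^0$. Let $m=\lceil A\log n\rceil$, where $\theta^A<e^{-\beta}$. By \eqref{eq:diam}, with high probability $\P_{-m}^m(x)$ meets at most $3^q$ cubes. Since $\Z$ has $O(\rho^{-q})$ elements, Lemma~\ref{lem:basic}(ii) gives
\begin{equation}\label{eq:small}
H(\Z|\P_{-m}^m)=o(m).
\end{equation}
Let $\W=\P_{-m}^{-1}$. Then $H(\W|\P^+)=mh$ and $H(\W)=mh+o(m)$. For every partition $\Cc$ coarser than $\P^+$ we obtain
\begin{align*}
H(\Z|\Cc)-H(\Z|\Cc\vee\W)&=H(\W|\Cc)-H(\W|\Cc\vee\Z)\\
&\leq H(\W)-H(\W|\P^+\vee\Z)\leq H(\Z|\P^+)+o(m).
\end{align*}
The choice $\Cc=\P_0^m$, together with \eqref{eq:small} and time reversal, yields
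\begin{equation}\label{eq:finite}
H(\Z|\P_0^m)\leq H(\Z|\P^+)+o(m),\qquad H(\Z|\P_{-m}^0)\leq H(\Z|\P^-)+o(m).
\end{equation}
Now take $\Cc$ trivial. Since $H(\Z|\W)\leq H(\Z|\P_{-m}^0)+H(\P)$, we get
\begin{equation}\label{eq:sum}
H(\Z)\leq H(\Z|\P^+)+H(\Z|\P^-)+o(m).
\end{equation}

Put $U_n^\pm=I(\Z|\P^\pm)/\log(1/\rho)$. We claim that $U_n^+\to D^s$ and $U_n^-\to D^u$ in $L^1$. Fix $\epsilon>0$. Let $Y_k$ be the set of $y$ that are interior to $\xi^s(y)$ in their stable manifold and satisfy $\mu_y^s(B(y,r))\geq r^{D^s+\epsilon}$ for all $r\leq1/k$. The union of the $Y_k$ has full measure, and each set $Y_k\cap\xi^s(y)$ meets $O(\rho^{-D^s-\epsilon})$ cubes. By \eqref{eq:stable}, almost every element of $\P^+$ lies in a single stable manifold, and this contains only countably many elements of $\xi^s$ with nonempty interior. So almost every conditional measure of $\P^+$ is carried by countably many sets, each meeting $O(\rho^{-D^s-\epsilon})$ cubes. Applying Lemma~\ref{lem:basic}(ii) to these conditional measures and integrating, we find $\mu\{U_n^+>D^s+2\epsilon\}\to0$.

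The same lemma and $\#\Z=O(\rho^{-q})$ show that the $U_n^+$ are uniformly integrable. Hence the positive part of $U_n^+-D^s$ tends to zero in $L^1$, and likewise that of $U_n^--D^u$. On the other hand, Fatou's lemma gives $\liminf H(\Z)/\log(1/\rho)\geq D$. By \eqref{eq:sum}, $\liminf\int(U_n^++U_n^-)\,d\mu\geq D^s+D^u$. So the negative parts tend to zero too, and the claim follows.

Finally, for $n\geq m$, write
\[ I(\E_{n,\beta}|\P_0^n)=I(\Z|\P_{-n}^0)\circ T^n+I(\Z|\P_0^n\vee T^{-n}\Z). \]
By \eqref{eq:finite} and Lemma~\ref{lem:basic}(i), the functions $I(\Z|\P_{-n}^0)$ and $I(\Z|\P_0^n)$ are within $o(m)$ of $I(\Z|\P^-)$ and $I(\Z|\P^+)$ in $L^1$. By \eqref{eq:small} and \eqref{eq:finite},
\[ H(\Z|\P_0^n\vee T^{-n}\Z)\geq H(\Z|\P^+)-H(T^{-n}\Z|\P^+)\geq H(\Z|\P_0^n)-o(m). \]
So the extra conditioning on $T^{-n}\Z$ also changes the information by only $o(m)$ in $L^1$. The sum is therefore $(D^u+D^s)\log(1/\rho)+o(\log n)$.
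\end{proof}

\subsection{Separating the observed values}\label{sec:separation}

We must exclude that an orbit comes closer to itself than its dimension suggests. Under rapid mixing, related recurrence estimates are due to Rousseau and Saussol \cite{RS}. Here the role of mixing is played by the fact that a long word is nearly independent of everything that follows it, an idea that goes back to Ornstein and Weiss \cite{OW}. We first deal with short times.

\begin{lem}\label{lem:short}
Almost surely, $\min_{0\leq j<i\leq k}|x_i-x_j|=e^{-o(k)}$.
\end{lem}

\begin{proof}
For almost every translate of a cubic grid, the logarithm of the distance to its faces is $\mu$-integrable, by Fubini's theorem. The distance from $x_t$ to the faces is then almost surely $e^{-o(t)}$. Take such a grid, so fine that its partition $\Q$ has entropy rate $h'>0$.

Fix $\epsilon>0$ and put $l=\lfloor\epsilon k/(2\log L)\rfloor$. If $|x_i-x_j|\leq e^{-\epsilon k}$ with $j<i\leq k$, then $|x_{i+t}-x_{j+t}|\leq e^{-\epsilon k/2}$ for $0\leq t<l$. For large $k$ this forces $x$ to lie in
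\[ R_{ij}:=\{x:\ \Q(x_{j+t})=\Q(x_{i+t})\text{ for }0\leq t<l\}. \]
On $R_{ij}$, the symbols at times $j+l-1,\ldots,j$ are determined, one after the other, by those at times $\geq j+l$. By Lemma~\ref{lem:basic}(ii),
\[ \mu\big(R_{ij}\cap\{I(\Q_j^{j+l-1}|\Q_{j+l}^\infty)>lh'/2\}\big)\leq e^{-lh'/2}. \]
The information in this formula is $\sum_{t=j}^{j+l-1}I(\Q|\Q_1^\infty)(x_t)$. By Birkhoff's theorem it is almost surely $lh'+o(k)$, uniformly in $j\leq k$. Since $\sum_kk^2e^{-lh'/2}<\infty$, the Borel-Cantelli lemma shows that, for large $k$, $x$ lies in none of the sets $R_{ij}$.
\end{proof}

\begin{lem}\label{lem:energy}
For $0<s<D$ and $\epsilon>0$, almost surely
\[ \sum_{0\leq j<i}e^{-\epsilon j}\,i^{-1-\epsilon}\,|x_i-x_j|^{-s}<\infty. \]
\end{lem}

\begin{proof}
Let
\[ S_m(x):=\sum_{0\leq j\leq m}\ \sum_{j<i\leq e^m}i^{-1}|x_i-x_j|^{-s}. \]
A pair $(i,j)$ occurs in $S_m$ for $m=\lceil\max(j,\log i)\rceil$, and then $e^{-\epsilon j}i^{-\epsilon}\leq e^{-\epsilon(m-1)}$. So it suffices to prove $S_m\leq e^{o(m)}$ almost surely.

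Choose an integer $A\geq2$ with $\theta^{A-1}<e^{-2/s}$, and put $k=Am$ and $r=e^{-2m/s}$. By Lemma~\ref{lem:short}, the terms with $i\leq2k$ contribute $e^{o(m)}$. To treat the others, fix $s'\in(s,D)$ and $\eta\in(0,1/3)$. The function
\[ Q(x):=\sup_{t>0}t^{-s'}\mu(B(x,t)) \]
is finite almost everywhere and satisfies $1\leq Q\leq L^{s'}Q\circ T$, so it is tempered. Put $\W=\P_{-k}^k$ and $\F=\P_{k+1}^\infty$. Let $G_m$ be the set of $x$ with
\begin{enumerate}[label=(\alph*)]
\item $Q(x_j)\leq e^{\eta m}$ for $0\leq j\leq m$,
\item $(K(x_{-k})+K(x_k)+K(x_{k+1}))\,\theta^{k-m}\leq r$,
\item $I(\W|\F)(x)\geq I(\W)(x)-\eta m$.
\end{enumerate}
Almost every $x$ lies in $G_m$ for all large $m$. For (c), note that both informations are $2kh+o(k)$, by Birkhoff's theorem and by the two-sided Shannon-McMillan-Breiman theorem.

Fix $j\leq m$ and $i>2k$. For each $W\in\W$ that meets $G_m$, choose $z_W\in T^j(W\cap G_m)$. By (b) and \eqref{eq:hyp}, $T^jW\subseteq B(z_W,r)$. Let $\lambda$ be the measure that puts mass $\mu(W)$ at each $z_W$. If a ball of radius $t\geq r$ contains $z_W$, its $\lambda$-measure is at most $\mu(B(z_W,3t))\leq e^{\eta m}(3t)^{s'}$. Summing over dyadic annuli gives
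\[ \int(r+|z-z'|)^{-s}\,d\lambda(z')\leq Ce^{\eta m}\quad\text{for all }z\in\Omega. \]
Now let $F$ be an element of $\F$ that meets $G_m$, with conditional measure $\mu_F$, and choose $z\in T^i(F\cap G_m)$. By (b) and \eqref{eq:stable}, $T^iF\subseteq B(z,r)$. If $x\in F\cap W\cap G_m$, then
\[ r+|z-z_W|\leq3(r+|x_i-x_j|),\qquad\mu_F(W)\leq e^{\eta m}\mu(W), \]
where the second inequality is (c). Summing over $W$ and integrating over $F$, we obtain
\[ \int_{G_m}(r+|x_i-x_j|)^{-s}\,d\mu\leq Ce^{2\eta m}. \]
By Markov's inequality and the Borel-Cantelli lemma, almost surely for all large $m$,
\[ \sum_{0\leq j\leq m}\ \sum_{2k<i\leq e^m}i^{-1}(r+|x_i-x_j|)^{-s}\leq e^{3\eta m}. \]
A pair with $|x_i-x_j|\leq r$ would alone contribute at least $2^{-s}e^m$, so for large $m$ there is no such pair. Deleting $r$ therefore multiplies the sum by at most $2^s$. As $\eta$ was arbitrary, the proof is complete.
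\end{proof}

We pass from points to values by the energy method for projections (see \cite{HK}). As a linear function of the coefficients of $a$, the difference $a(x)-a(y)$ has norm at least $|x-y|$. Hence, for $f=f_0+a$, every ball $V$ of polynomials and $0<s<1$,
\begin{equation}\label{eq:trans}
\int_V|f(x)-f(y)|^{-s}\,da\leq C|x-y|^{-s}.
\end{equation}

\begin{lem}\label{lem:typical}
A typical observable has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For all $\beta>1/d$ and $\theta\in(0,1)$ there is a measurable function $c>0$ such that, almost surely and for both signs,
\[ |f(x_{\pm i})-f(x_{\pm j})|\geq c(x)\,\theta^j\,i^{-\beta}\quad\text{for all }0\leq j<i. \]
\item The map $\Phi=(f,f\circ T,\ldots,f\circ T^{p-1})$ has an invertible differential at $\mu$-almost every point.
\end{enumerate}
\end{lem}

\begin{proof}
(i) It is enough to treat rational $\beta$ and $\theta$. Choose $s<d$ with $\beta s>1$. By Lemma~\ref{lem:energy}, \eqref{eq:trans} and Fubini's theorem, the series
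\[ \sum_{0\leq j<i}\big(\theta^ji^{-\beta}\big)^s\,|f(x_i)-f(x_j)|^{-s} \]
converges for almost every pair $(a,x)$. In particular, its terms are bounded. The same applies to $T^{-1}$.

(ii) Almost every $x$ is nonperiodic. A polynomial of degree at most $2p-1$ can have arbitrary differentials at the $p$ points $x_0,\ldots,x_{p-1}$. So the Jacobian of $\Phi$ at $x$ is a nonzero polynomial in the coefficients of $a$, and Fubini's theorem applies again.
\end{proof}

\subsection{What the pattern adds to the itinerary}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Existence is Lemma~\ref{lem:exist}. Let $f$ be as in Lemma~\ref{lem:typical}. We use the times $0,\ldots,n$ and write $\O=\O_{n+1}$.

\textit{Upper bound.} Let $\beta>\beta'>1/d$, and take $c$ from Lemma~\ref{lem:typical}(i) for $\beta'$. With high probability, $K$ and $1/c$ are at most $\log n$ at both $x$ and $x_n$. Take such an $x$ and any $y\in(\P_0^n\vee\E_{n,\beta})(x)$. For $0\leq j<i\leq n$ put $u=\min(j,n-i)$. By \eqref{eq:hyp},
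\[ |f(x_i)-f(y_i)|+|f(x_j)-f(y_j)|\leq C\theta^un^{-\beta}\log n. \]
Lemma~\ref{lem:typical}(i), applied forwards from $x$ or backwards from $x_n$, gives
\[ |f(x_i)-f(x_j)|\geq\theta^un^{-\beta'}/\log n. \]
For large $n$, therefore, $y$ has the same pattern as $x$. Hence $I(\O|\P_0^n)\leq I(\E_{n,\beta}|\P_0^n)$ with high probability. By Lemma~\ref{lem:ends}, the right side is $(\beta D+o(1))\log n$ in probability.

\textit{Lower bound.} Let $0<\beta<1/d$ and $\rho=n^{-\beta}$. Put $l=\lceil\log^2n\rceil$. Call a time $t$ \textit{central} if $l\leq t\leq n-l$, and call the first $p$ and the last $p$ times \textit{terminal}.

For some $\kappa>0$, there are $O(n^{1-\kappa})$ intervals of length $\rho$ that together contain $f(x)$ with high probability. If $D\geq1$, this holds because $f$ is bounded and $\beta<1$. If $D<1$, it holds because $f$ is Lipschitz and, for any $\epsilon>0$, the set $\{x:\mu(B(x,\rho))\geq\rho^{D+\epsilon}\}$ is covered by $\rho^{-D-\epsilon}$ balls of radius $2\rho$. Apply Lemma~\ref{lem:basic}(iii) to the preimages of these intervals, with $S=T^{\pm2l}$ and $u=\lfloor n/(4l)\rfloor$. We obtain sets $G_n$ with $\mu(G_n)\to1$ on which every terminal value of $f$ is within $\rho$ of a central value. We may also require $K(x),K(x_n)\leq\log n$ on $G_n$.

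Fix an element $B$ of $\P_0^n\vee\O$ and a point $x\in B\cap G_n$. For large $n$, \eqref{eq:hyp} gives $|f(x_t)-f(y_t)|\leq\rho$ for all central $t$ and all $y\in B$. For a terminal time $j$, the pattern singles out at most two central times $t^-$ and $t^+$, whose values are next below and next above the value at $j$. If $y\in B\cap G_n$, then $f(y_j)$ is within $\rho$ of $f(y_{t^-})$ or $f(y_{t^+})$, and thus within $2\rho$ of $f(x_{t^-})$ or $f(x_{t^+})$. So each of $\Phi(y)$ and $\Phi(y_{n-p+1})$ is confined to $2^p$ cubes of side $4\rho$ that depend only on $B$.

Given $\epsilon>0$, Lemma~\ref{lem:typical}(ii) provides a compact set $E$ with $\mu(E)>1-\epsilon$ that is covered by finitely many open sets on which $\Phi$ is bi-Lipschitz. It follows that $B\cap G_n\cap E\cap T^{-(n-p+1)}E$ meets a number of elements of $\E_{n,\beta}$ that is bounded independently of $n$ and $B$. Since $\epsilon$ is arbitrary, Lemma~\ref{lem:basic}(ii) shows that $I(\E_{n,\beta}|\P_0^n\vee\O)=o(\log n)$ in probability. Consequently, in probability,
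\[ I(\O|\P_0^n)\geq I(\E_{n,\beta}|\P_0^n)-I(\E_{n,\beta}|\P_0^n\vee\O)=(\beta D+o(1))\log n. \]
Letting $\beta\to1/d$ in both bounds proves the theorem.
\end{proof}

\subsection{Recovering the itinerary}\label{sec:gibbs}

Now let $\mu$ be a Gibbs measure on $\Lambda$. Fix a small $\delta\leq\delta_0$ and a Markov partition $\P$ of diameter at most $\delta$. Its boundaries are null sets, and it is hyperbolic with constant $K$ by Lemma~\ref{lem:exist}. Put
\[ B_n(x,r):=\{y\in\Lambda:\ |x_t-y_t|\leq r\text{ for }0\leq t<n\}. \]
We use the following standard properties of Gibbs measures (\cite[Chapters 1 and 4]{Bowen}, \cite[Section 20.3]{KH}). There are $0<\sigma_0<\sigma<1$ such that, for almost every $x$:
\begin{enumerate}[label=(G\arabic*)]
\item $H(\P^{(n)})=nh+O(1)$,
\item $\mu(B_n(x,3\delta))\leq C\mu(\P^{(n)}(x))$,
\item $C^{-1}\sigma_0^{k+m}\leq\mu(\P_{-k}^{n+m}(x))/\mu(\P_0^n(x))\leq C\sigma^{k+m}$ for $k,m,n\geq0$,
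\item $|\mathrm{Cov}(\psi,\psi\circ T^k)|\leq C\sigma^k\|\psi\|_{\mathrm{Lip}}^2$ for Lipschitz functions $\psi$.
\end{enumerate}
Let $\nu$ be the distribution of $f$, and let $g_n(x):=\min_{0\leq j<i<n}|f(x_i)-f(x_j)|$. Part (iii) of the next lemma is a form of Takens' theorem (compare \cite{SYC}).

\begin{lem}\label{lem:gibbs}
There is an $s>0$ such that, for a typical observable,
\begin{enumerate}[label=(\roman*)]
\item $\nu(J)\leq C|J|^{s/2}$ for every interval $J$,
\item $\int g_n^{-s}\,d\mu\leq Cn^3$,
\item $(f,f\circ T,\ldots,f\circ T^{2p})$ is injective on $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
By (G2) and (G3), $\mu(B(x,\delta L^{-m}))\leq C\sigma^m$ almost everywhere. Next consider $X=\{x\in\Lambda:|x-x_k|\leq\delta L^{-m}/m\}$ for $k,m\geq1$. Its points satisfy $|x_t-x_{t+k}|\leq\delta/m$ for $0\leq t\leq m$, and hence $|x_t-x_{t\bmod k}|\leq\delta$ for $0\leq t<k+m$. Thus $X\cap\P^{(k)}(x)\subseteq B_{k+m}(x,3\delta)$ for $x\in X$. By (G2) and (G3), this set has measure at most $C\sigma^m\mu(\P^{(k)}(x))$. So $\mu(X)\leq C\sigma^m$, uniformly in $k$.

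For small $s$ it follows that $\iint|x-y|^{-s}d\mu\,d\mu$ and $\sup_{k\geq1}\int|x-x_k|^{-s}d\mu$ are finite. By \eqref{eq:trans}, a typical $f$ satisfies
\[ \iint|f(x)-f(y)|^{-s}d\mu\,d\mu<\infty,\qquad\sum_{k\geq1}k^{-2}\int|f-f\circ T^k|^{-s}d\mu<\infty. \]
The first integral is at least $\nu(J)^2|J|^{-s}$, which gives (i). The second bound gives (ii).

There are countably many pairs of distinct periodic points in $\Lambda$, and a typical $f$ separates each pair. Let $x\neq y$ with $x$ nonperiodic. The $2p+1$ differences of the unit masses at $x_j$ and $y_j$, $0\leq j\leq2p$, are linearly independent. This is clear if $y$ is not on the orbit of $x$, and for $y=x_k$ it is the independence of the Laurent polynomials $z^j(1-z^k)$. Polynomials of degree at most $4p+1$ take arbitrary values at $4p+2$ points. So the affine map
\[ a\longmapsto\big(f(x_j)-f(y_j)\big)_{0\leq j\leq2p} \]
is onto $\R^{2p+1}$. Over the open set of pairs $(x,y)\in\Omega^2$ for which it is onto, its zeros $(x,y,a)$ form a $C^1$ manifold. The dimension of this manifold is one less than that of the space of polynomials, so its projection to that space is a null set. This proves (iii).
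\end{proof}

It remains to bound the last term of \eqref{eq:split}. Ranks determine quantiles approximately, but $\nu$ may have gaps, so they need not determine values approximately. Simply recording on which side of a gap each value lies could cost a multiple of $\log n$, which we cannot afford. Instead we locate the dividing rank by an iteration, each step of which costs $O(\log\log n)$.

\begin{lem}\label{lem:decode}
If $f$ is as in Lemma~\ref{lem:gibbs}, then $H(\P^{(n)}|\O_n)=o(\log n)$.
\end{lem}

\begin{proof}
\textit{Step 1: reduction to a count.} By Lemma~\ref{lem:gibbs}(iii) and compactness, there is a finite partition $\V$ of $\Lambda$ into sets $\{u'<f\leq u\}$ such that $\V^{(n)}(x)\subseteq B_n(x,\delta)$ for all $n>2p$. For $y\in\V^{(n)}(x)$ we have
\[ \P^{(n)}(y)\subseteq B_n(x,2\delta)\subseteq B_n(y,3\delta). \]
By (G2), $\P^{(n)}(y)$ fills at least the fraction $1/C$ of $B_n(x,2\delta)$. Hence $H(\P^{(n)}|\V^{(n)})\leq\log C$. Moreover, $\V^{(n)}(x)$ is determined by the pattern and the counts
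\[ N(u):=\#\{0\leq t<n:\ f(x_t)\leq u\} \]
at the finitely many endpoints $u$. So it suffices to prove $H(N(u)|\O_n)=o(\log n)$ for a fixed $u$. Let $F$ be the distribution function of $\nu$, which is continuous. We may assume $0<F(u)<1$.

\textit{Step 2: counts near $u$.} Let $J$ be an interval. Approximate its indicator function by a function with Lipschitz constant $\sigma^{-k/4}$. Then (G4) and Lemma~\ref{lem:gibbs}(i) show that the covariance of $1_J\circ f$ and $1_J\circ f\circ T^k$ decays exponentially in $k$, uniformly in $J$. It is also at most $\nu(J)$. So the number of $t<n$ with $f(x_t)\in J$ has variance at most $C(1+n\nu(J))\log n$.

Fix $\kappa\in(0,1/4)$. On each side of $u$ take the half-line, and also intervals $J$ with endpoint $u$ and $n\nu(J)=n^{4\kappa}(1+n^{-\kappa})^j$ for $j=0,1,\ldots$, as long as they exist. These are $O(n^\kappa\log n)$ intervals. By Chebyshev's inequality, each count has relative error more than $n^{-\kappa}$ with probability $O(n^{-2\kappa}\log n)$. By monotonicity, we obtain sets $G_n$ with $\mu(G_n)\to1$ on which, for all real $w$,
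\begin{equation}\label{eq:count}
\big|N(w)+n(F(u)-F(w))-N(u)\big|\leq Cn^{-\kappa}|N(w)-N(u)|+Cn^{4\kappa}.
\end{equation}

\textit{Step 3: improving a guess.} Let $l=\lceil\log^2n\rceil$. Suppose that the pattern is known and that $R\in[0,n]$ is a guess for $N(u)$. From the pattern we can select a time $t$ with $l\leq t<n-l$ whose rank $N(f(x_t))$ is within $2l+1$ of $R$.

Now reveal the word $\V_{t-l}^{t+l}(x)$. Given the pattern, this word is determined by how often each letter occurs in it, so it has at most $(2l+2)^{\#\V}$ possible values. By Lemma~\ref{lem:exist}, it determines $x_t$ to within $C\theta^l$. By Lemma~\ref{lem:gibbs}(i), it then determines $F(f(x_t))$ to within $1/n$ for large $n$. We can therefore compute
\[ N(f(x_t))+n\big(F(u)-F(f(x_t))\big) \]
to within $1$. Let $R'$ be the result, truncated to $[0,n]$. On $G_n$, inequality \eqref{eq:count} with $w=f(x_t)$ gives
\[ |R'-N(u)|\leq Cn^{-\kappa}|R-N(u)|+Cn^{4\kappa}. \]

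Start from $R=0$ and repeat this $\lceil1/\kappa\rceil$ times. The final error is $O(n^{4\kappa})$. So, for a given pattern, $N(u)$ takes at most $C(2l+2)^{\lceil1/\kappa\rceil\#\V}n^{4\kappa}$ values on $G_n$, and at most $n+1$ values altogether. Lemma~\ref{lem:basic}(ii) yields $H(N(u)|\O_n)\leq(4\kappa+o(1))\log n$, and $\kappa$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ satisfy the conclusions of Lemmas~\ref{lem:typical} and~\ref{lem:gibbs}. By \eqref{eq:split}, (G1) and Lemma~\ref{lem:decode},
\[ H(\O_n)=nh+H(\O_n|\P^{(n)})+o(\log n). \]
In view of Theorem~\ref{thm:general}, we only need the functions $I(\O_n|\P^{(n)})/\log n$ to be uniformly integrable. If $y\in\P_{-k}^{n-1+k}(x)$, then $|f(x_t)-f(y_t)|\leq C\theta^k$ for $0\leq t<n$. So $y$ has the pattern of $x$ as soon as $2C\theta^k<g_n(x)$. The lower bound in (G3) now gives
\[ I(\O_n|\P^{(n)})\leq C\big(1+\log^+(1/g_n)\big). \]
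By Lemma~\ref{lem:gibbs}(ii), $\mu\{\log(1/g_n)>t\log n\}\leq Cn^{3-st}$, and uniform integrability follows.
\end{proof}

\subsection{Interval maps}

For interval maps the patterns belonging to one itinerary can be described exactly. The description by periodic words in Step 1 is known from the enumeration of the patterns of signed shifts \cite{Archer,EM}.

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
The points with a given infinite $\M$-itinerary form an interval $J$. Suppose $\mu(J)>0$. Then the itinerary is periodic, and some power $T^k$ is a nondecreasing map of $J$ into itself. Its orbits are monotone, so by recurrence it fixes almost every point of $J$. Ergodicity then gives $h=0$, a contradiction. Thus every itinerary has measure zero. Only countably many of the intervals $J$ contain more than one point, so $\M$ is a generator.

We identify points with their itineraries. Order all sequences of letters by their first differing letter, reversing the order if an odd number of the preceding letters belong to decreasing branches. This order agrees with that of the points, and cylinders are intervals in it. We work with $\O_{n+1}$ and $\M^{(n)}$, since one more letter changes entropies by at most $H(\M)$.

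\textit{Step 1: upper bound.} Write $x=wy$, where $w$ is a word of length $n$ and $y=x_n$. Let $u_k$ be the suffix of $w$ of length $k$. For $j<i\leq n$, the order of $x_j$ and $x_i$ is either decided by $w$, or it is that of $x_{n-(i-j)}=u_{i-j}y$ and $y$, up to a sign known from $w$. Furthermore, $u_ky$ and $y$ first differ at the same place, and in the same letters, as the periodic sequence $u_k^\infty$ and $y$. So, given $w$, knowing the pattern is equivalent to knowing the position of $y$ among $u_1^\infty,\ldots,u_n^\infty$. Since $y$ is almost surely not periodic,
\[ H(\O_{n+1}|\M^{(n)})\leq\log(n+1). \]

\textit{Step 2: lower bound.} Let $m=\lfloor(1-\epsilon)h^{-1}\log n\rfloor$ and $\A=\M_n^{n+m-1}$. By the Shannon-McMillan-Breiman theorem, there are at most $n^{1-\epsilon/2}$ words of length $m$ which together have measure $1-o(1)$. Apply Lemma~\ref{lem:basic}(iii) to their cylinders in the natural extension, with $S=T^{-m}$ and $u=\lfloor n/m\rfloor$. It shows that, with high probability, the first $m$ letters of $y$ are those of some $u_k$ with $k\geq m$. As cylinders are intervals, they are then the first $m$ letters of one of the two sequences $u_k^\infty$ adjacent to $y$. By Lemma~\ref{lem:basic}(ii), $I(\A|\M^{(n)}\vee\O_{n+1})=o(\log n)$ in probability.

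On the other hand, $mh\leq H(\A|\M^{(n)})\leq H(\A)=mh+o(m)$. So Lemma~\ref{lem:basic}(i) and the Shannon-McMillan-Breiman theorem give $I(\A|\M^{(n)})=mh+o(m)$ in probability. Subtracting, we find $I(\O_{n+1}|\M^{(n)})\geq(1-2\epsilon)\log n$ with high probability. This proves the first assertion.

\textit{Step 3: finitely many branches.} We must show $H(\M^{(n)}|\O_{n+1})=o(\log n)$. Given the pattern, the itinerary is determined by the numbers $\#\{t<n:x_t<c\}$, where $c$ runs through the division points of $\M$. So there are at most $(n+1)^{\#\M}$ itineraries for each pattern. By Lemma~\ref{lem:basic}(ii), it suffices to show that their number is bounded independently of $n$ outside a set of arbitrarily small measure.

Using the distribution function of $\mu$ as a coordinate, we may assume that $\mu$ is Lebesgue measure on $[0,1]$. Here we extend each branch monotonically over the null set where it is undefined. Call $c$ \textit{removable} if the two adjacent branches have the same orientation and the same limit at $c$. Deleting all removable points gives another partition $\Nc$ into intervals of monotonicity, which is again a generator.

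Let $\eta>0$ be small. By the ergodic theorem, with high probability each of $x_0,\ldots,x_n$ is within $\eta$ of its rank divided by $n+1$. Two such points $x,x'$ with the same pattern satisfy $|x_t-x'_t|\leq2\eta$ for $t\leq n$. If $T$ jumps at $c$, then $x_t<c<x'_t$ is impossible for $t<n$, because $x_{t+1}$ and $x'_{t+1}$ would be too far apart. If the orientation changes at $c$, it happens for at most one $t<n$, because the successors of two such times would be ordered differently for $x$ and $x'$. So the counts at each nonremovable point differ by at most $1$. Each pattern thus allows boundedly many $\Nc$-itineraries of such points.

Finally, $\Nc^{(n)}(x)$ determines $\M(x_{n-l})$ unless the interval $\Nc^{(l)}(x_{n-l})$ contains a removable point. For each $l$, at most $\#\M$ elements of $\Nc^{(l)}$ do so. Given $\epsilon>0$, the Shannon-McMillan-Breiman theorem in reversed time shows that, for large $l_0$ and outside a set of measure $\epsilon$,
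\[ \mu(\Nc^{(l)}(x_{n-l}))\leq e^{-lh/2}\quad\text{for }l_0\leq l\leq n. \]
So outside a set of measure $\epsilon+\#\M\sum_{l\geq l_0}e^{-lh/2}$, only the last $l_0$ letters of the $\M$-itinerary are left open. This gives the required bound, and \eqref{eq:split} completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

\begin{rem}
Let $\mu$ be the physical measure of a nontrivial mixing hyperbolic attractor on a surface, with Lyapunov exponents $\chi^s<0<\chi^u$. Then $h=\chi^u$ and $D=1+\chi^u/|\chi^s|$ by \cite{LY}. Theorem~\ref{thm:main} becomes
\[ H(\O_n)=n\chi^u+\Big(1+\frac{\chi^u}{|\chi^s|}\Big)\log n+o(\log n). \]
So the permutation entropies of one scalar signal determine both exponents, including the rate of contraction. This remains true after an unknown strictly monotone distortion of the signal.
\end{rem}

\paragraph{Returning to Example~\ref{ex:gauss}}
Let $\M$ be the partition by the first continued fraction digit. The digit $k$ has probability comparable to $k^{-2}$, and the measure of a cylinder $[vw]$ is uniformly comparable to $\mu([v])\mu([w])$. Hence $H(\M^{(n)})=nh+O(1)$. By \eqref{eq:split} and Theorem~\ref{thm:interval}, we have to show that $H(\M^{(n)}|\O_n)$ is of exact order $\sqrt n$.

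Given the pattern, the itinerary is determined by how often each digit occurs. A random variable in $\{0,1,\ldots\}$ with mean at most $b$ has entropy at most $\phi(b)=(1+b)\log(1+b)-b\log b$. Therefore
\[ H(\M^{(n)}|\O_n)\leq\sum_{k\geq1}\phi(Cn/k^2)\leq\sqrt{Cn}\int_0^\infty\phi(t^{-2})\,dt=O(\sqrt n). \]

For the lower bound, consider the pairs of digits $\{2k,2k+1\}$ with $k>A\sqrt n$, and let $p_k$ be the probability of such a pair. Call a time $t<n$ \textit{isolated} if its digit belongs to one of these pairs and this pair occurs at no other time less than $2n$. For large $A$, the expected number of isolated times is at least
\[ n\sum_{k>A\sqrt n}(p_k-Cnp_k^2)\geq c\sqrt n. \]
The pattern depends only on comparisons between digits that are fewer than $n$ places apart. It is thus determined by the sequence in which each isolated digit is replaced by the name of its pair. Given this sequence and the other isolated digits, both values of an isolated digit have conditional probability bounded below, by the comparability of cylinders. By the chain rule, $H(\M^{(n)}|\O_n)$ is at least a constant times the expected number of isolated times.

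\paragraph{The choice of observables}
Special observables can give the right first term and a different second term. On the Smale solenoid with its physical measure we have $h=\log2$ and $D>1$. The cosine of the base angle produces orbits of $z\mapsto2z^2-1$, for which Theorem~\ref{thm:interval} gives $n\log2+\log n+o(\log n)$.

By contrast, nothing is gained by joining the ordinal partitions of finitely many typical observables, as is done in \cite{KS,KMS}. The upper bound in Theorem~\ref{thm:general} and the proof of uniform integrability apply to all of them at once. So the joint partition has the same expansion as in Theorem~\ref{thm:main}.

\paragraph{Beyond uniform hyperbolicity}
Theorem~\ref{thm:general} covers nonuniformly hyperbolic measures, but we do not claim the full expansion of Theorem~\ref{thm:main} for them. It would require estimates of the first and last terms of \eqref{eq:split} to within $o(\log n)$, as well as uniform integrability for the middle term. The Gauss map shows that the last term can dominate. Whether the expansion holds for H\'enon attractors remains open. Measures with a zero exponent, such as those of sampled flows, are not treated here.

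\end{document}
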